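\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\proofend}{\hfill $\Box$}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}

\title{Cloaking using complementary media:\\ a scheme which works whenever cloaking is possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cloak of Lai et al., made of an object's complementary medium and a core, can fail. Nguyen proved that it works if the object is Lipschitz and is surrounded by a thick homogeneous layer, from which sources and observers are excluded. We show that a second complementary pair removes these restrictions. In the quasistatic regime, for every bounded measurable object, the fields outside the object converge as the loss goes to $0$, and the new scheme cloaks the object if and only if some device, even an active one, can do so from the same position. In particular, it cloaks every object in two dimensions and every piecewise Lipschitz object in any dimension. In three dimensions we construct an object, H\"older continuous of every order less than one, which no device can cloak from the inside. We also treat illusion optics, the Helmholtz equation, and Maxwell's equations. In the scalar case, an exact algebraic identity takes the place of three spheres inequalities.
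\end{abstract}

\section{Introduction}

A material of negative index can undo the propagation of a field through ordinary matter. This is the mechanism of the lenses of Veselago \cite{Veselago}, Nicorovici, McPhedran, and Milton \cite{NMM}, and Pendry \cite{Pendry}. Pendry and Ramakrishna \cite{PR} made it a general principle: a layer is cancelled by its complementary medium, that is, by its mirror image with the opposite sign. From this principle, Lai et al. derived a cloak which does not enclose the object \cite{Lai}, and devices which make one object look like another \cite{Illusion}.

The principle is not correct in this generality. It presupposes the solution of a Cauchy problem across the layer, and this solution usually does not exist. The fields then resonate as the loss vanishes, and the resonance can change what is seen from far away \cite{MN, McM}. The first proof of cloaking is due to Nguyen \cite{Ng-Cloaking}. There the object lies in $B_{2r_2} \setminus B_{r_2}$, where $B_r$ is the ball of radius $r$ about the origin, and the medium is Lipschitz. The cancelled layer is extended by free space up to a radius $r_3 > \ell r_2$, with $\ell$ large depending on the object, and sources and observers must stay outside $B_{r_3}$. The result was extended to the Helmholtz equation in \cite{NN} and to Maxwell's equations in \cite{Ng-Maxwell}, again with a thick layer. Without such a layer the scheme can fail \cite{Ng-Object, Ng-Partial}.

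This leaves two questions. Which objects can be cloaked using complementary media? Is the excluded zone around the object unavoidable? We answer the first one completely in the quasistatic regime, and we show that the answer to the second one is no.

\medskip
We begin with the scheme. Let $d \ge 2$ and let $0 < r_2 < r_3$ be arbitrary. Let $\Omega \subset \mR^d$ be a smooth bounded domain containing $\bar B_{r_3}$, and set
$$
B = B_{r_3}, \quad \Gamma = \partial B, \quad D = B \setminus \bar B_{r_2}, \quad O = \Omega \setminus \bar B, \quad m = r_3/r_2.
$$
By a \emph{medium} we mean a real, symmetric, measurable, bounded, and uniformly elliptic matrix-valued function. The \emph{object} is a medium $b$ in $D$. The \emph{target}, which is what the observer should see, is a medium $\hat A$ in $\Omega$. Cloaking corresponds to $\hat A = I$, superlensing to $b = I$, and illusion optics to the general case.

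Divide $B$ into the four layers $D_j = m^{-j} D$, $0 \le j \le 3$, and the core $D_4 = m^{-4} B$. Define
$$
F_0(x) = x, \quad F_1(x) = \frac{r_2^2 x}{|x|^2}, \quad F_2(x) = m^2 x, \quad F_3(x) = F_1(m^2 x), \quad F_4(x) = m^4 x.
$$
Then $F_j(D_j) = D$ for $j \le 3$, and $F_4(D_4) = B$. For a diffeomorphism $F$, we write $F_* b = \big( \nabla F \, b \, \nabla F^T / |\det \nabla F| \big) \circ F^{-1}$. The coefficient of the whole system is $s_\delta A$, where $0 < \delta \le 1$ is the loss and
\begin{equation}\label{def-A}
A = \begin{cases} \hat A & \mbox{in } O, \\ (F_j^{-1})_* b & \mbox{in } D_j, \ 0 \le j \le 3, \\ (F_4^{-1})_* \hat A & \mbox{in } D_4, \end{cases}
\qquad
s_\delta = \begin{cases} -1 + i \delta & \mbox{in } D_1 \cup D_2, \\ 1 & \mbox{elsewhere}. \end{cases}
\end{equation}
Thus there are four copies of the object, each the mirror image of the preceding one, with signs $+, -, -, +$. The first is the object itself and the second is the anti-object of \cite{Lai}. The device occupies $B_{r_2}$.

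We allow sources both outside the object and in the core. Given $\hat f \in L^2(\Omega)$, let $f = \hat f$ in $O$, $f = m^{4d} \hat f \circ F_4$ in $D_4$, and $f = 0$ in the four layers. Let $u_\delta, \hat u \in H^1_0(\Omega)$ be the solutions of
\begin{equation}\label{eq-u}
\dive (s_\delta A \nabla u_\delta) = f \quad \mbox{ and } \quad \dive(\hat A \nabla \hat u) = \hat f \quad \mbox{ in } \Omega.
\end{equation}
Both exist and are unique by the Lax--Milgram theorem. Deleting the four layers and magnifying the core, we obtain the function
$$
\tilde u_\delta = u_\delta \ \mbox{ in } O, \qquad \tilde u_\delta = u_\delta \circ F_4^{-1} \ \mbox{ in } B.
$$
The principle of complementary media predicts that $\tilde u_\delta \to \hat u$.

Let $\nu = x/|x|$. We call $\psi \in H^1(D)$ a \emph{dark solution} if
\begin{equation}\label{dark}
\dive(b \nabla \psi) = 0 \mbox{ in } D, \qquad \psi = b \nabla \psi \cdot \nu = 0 \mbox{ on } \partial B_{r_2}.
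\end{equation}
Such a field cannot be sensed from $B_{r_2}$. Unique continuation across the object is the condition
\begin{equation}\label{UC}
\mbox{every dark solution has zero Cauchy data on } \Gamma. \tag{UC}
\end{equation}
Our main results are the following two theorems.

\begin{theorem}\label{thm1}
Let $b$ and $\hat A$ be arbitrary media. As $\delta \to 0$, $\tilde u_\delta$ converges strongly in $H^1(\Omega \setminus \Gamma)$ and $\delta \| u_\delta \|_{H^1(\Omega)}^2 \to 0$, uniformly for $\| \hat f \|_{L^2(\Omega)} \le 1$. The limit equals $\hat u$ for every $\hat f \in L^2(\Omega)$ if and only if \eqref{UC} holds.
\end{theorem}

\begin{theorem}\label{thm2}
Let $b$ and $\hat A$ be arbitrary media, and consider sources $f = \hat f \in L^2(\Omega)$ which vanish in $B$. The following statements are equivalent.
\begin{enumerate}
\item[(a)] For every such $f$, $u_\delta \to \hat u$ strongly in $H^1(O)$.
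\item[(b)] For every such $f$, there are solutions $w_n \in H^1(\Omega \setminus \bar B_{r_2})$ of
\begin{equation}\label{eq-w}
\dive(A \nabla w) = f \mbox{ in } \Omega \setminus \bar B_{r_2}
\end{equation}
which converge to $\hat u$ weakly in $H^1(O)$.
\item[(c)] Every dark solution $\psi$ has the same Cauchy data on $\Gamma$ as some solution $\tilde \psi \in H^1(B)$ of $\dive(\hat A \nabla \tilde \psi) = 0$ in $B$.
\end{enumerate}
\end{theorem}

Whatever is placed in $B_{r_2}$, the field outside solves \eqref{eq-w}. So (b) holds as soon as some family of devices produces the illusion $\hat A$, even if the devices are active, nonlinear, or tuned to the source. Theorem~\ref{thm2} says that the fixed passive structure \eqref{def-A} then produces it too.

\begin{corollary}\label{cor}
Condition \eqref{UC} holds, and hence $\tilde u_\delta \to \hat u$ for all targets and sources, in each of the following cases:
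\begin{enumerate}
\item[(i)] $d = 2$ and $b$ is any medium;
\item[(ii)] $b$ is piecewise Lipschitz;\footnote{We mean that $D$ is, up to a null set, a disjoint union of domains $G_1, \dots, G_N$ on each of which $b$ is Lipschitz, ordered so that for each $j$ some ball in $B$ meets $G_j$ and $B_{r_2} \cup G_1 \cup \dots \cup G_{j-1}$ but no later $G_l$.}
\item[(iii)] $b$ is any medium equal to $I$ outside a compact set $K \subset D$ such that $B \setminus K$ is connected.
\end{enumerate}
\end{corollary}

In three dimensions the conditions of Theorem~\ref{thm2} can fail.

\begin{theorem}\label{thm3}
Let $d = 3$ and $\hat A = I$. There is a medium $b$, of class $C^{0,\alpha}(\mR^3)$ for every $\alpha < 1$ and equal to $I$ outside a compact subset of $B_{2r_2} \setminus \bar B_{r_2}$, with the following property. For every $r_3 \ge 2 r_2$ and every $\Omega$, there exist $f \in C^\infty_c(O)$ and $c > 0$ such that
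$$
\| w - \hat u \|_{L^2(O)} \ge c \quad \mbox{ for every solution } w \in H^1(\Omega \setminus \bar B_{r_2}) \mbox{ of } \eqref{eq-w}.
$$
\end{theorem}

In particular, the Lipschitz assumption in \cite[Theorem 1]{Ng-Cloaking} cannot be replaced by H\"older continuity of any order, however large $r_3$ is.

\medskip
We turn to a finite frequency $k > 0$. For the Helmholtz equation, the object is a pair $(b, \sigma)$ in $D$ and the target is a pair $(\hat A, \hat \Sigma)$ in $\mR^d$ equal to $(I,1)$ outside $B$. The functions $\sigma$ and $\hat \Sigma$ are measurable and lie between positive constants. Define $\Sigma$ as $A$ in \eqref{def-A}, with $F_* \sigma = (\sigma / |\det \nabla F|) \circ F^{-1}$. Dark solutions now refer to the equation $\dive(b \nabla \psi) + k^2 \sigma \psi = 0$. The proof of Corollary~\ref{cor} shows that \eqref{UC} still holds in cases (i)--(iii).

\begin{theorem}\label{thm4}
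Assume \eqref{UC}, and assume that outgoing solutions for the target are unique, as they are for $(I, 1)$. Let $\hat f \in L^2(\mR^d)$ have compact support. Then the equations
$$
\dive(\bar s_\delta A \nabla u_\delta) + k^2 s_\delta \Sigma u_\delta = f, \qquad \dive(\hat A \nabla \hat u) + k^2 \hat \Sigma \hat u = \hat f \quad \mbox{ in } \mR^d
$$
have outgoing solutions, $\tilde u_\delta$ is uniquely determined, and $\tilde u_\delta \to \hat u$ in $H^1(B_R \setminus \Gamma)$ for every $R$.
\end{theorem}

We write Maxwell's equations as $\cL U = k M U + J$, where
$$
U = (E, H), \quad \cL U = (i \curl H, - i \curl E), \quad M = \operatorname{diag}(\eps, \mu).
$$
Let $r_2 < \rho < r_3$. Let $M$ and $\hat M$ be pairs of Lipschitz media in $\mR^3$, equal to the identity outside $B_\rho$. The object is the restriction of $M$ to $D$, and the target is $\hat M$. Here the second complementary pair is built from a homogeneous layer. Given $0 < r_0 < r_2/2$, set $D' = B \setminus \bar B_{r_0}$ and
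$$
G_1 = F_1, \quad G_2 = F_2, \quad G_3(x) = \frac{r_0^2 x}{m^2 |x|^2}, \quad G_4(x) = \Big( \frac{m r_3}{r_0} \Big)^2 x,
$$
\begin{equation}\label{def-M}
M_\delta = \begin{cases}
M & \mbox{in } \mR^3 \setminus B_{r_2}, \\
(-1 + i \delta) (G_1^{-1})_* M & \mbox{in } G_1^{-1}(D), \\
(G_2^{-1})_* (I/2) & \mbox{in } G_2^{-1}(D'), \\
(-1 + i \delta) (G_3^{-1})_* (I/2) & \mbox{in } G_3^{-1}(D'), \\
(G_4^{-1})_* \hat M & \mbox{in } G_4^{-1}(B).
\end{cases}
\end{equation}

\begin{theorem}\label{thm5}
There is $r_* > 0$, depending only on $M$, $k$, $r_2$, $\rho$, and $r_3$, such that the following holds if $r_0 < r_*$. Let $J \in L^2(\mR^3)^6$ have compact support and vanish in $B$. Let $U_\delta$ and $\hat U$ be the outgoing solutions of $\cL U_\delta = k M_\delta U_\delta + J$ and $\cL \hat U = k \hat M \hat U + J$. Then $U_\delta \to \hat U$ in $H(\curl, B_R \setminus \bar B)$ for every $R > r_3$.
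\end{theorem}

The margin $r_3 - \rho$ may be as small as one wishes. We do not claim a necessary and sufficient condition for Maxwell's equations. Unlike \cite{Ng-Maxwell}, where the layer is thick, none of our theorems asserts a rate of convergence.

\medskip
The proofs start from the reflections of \cite{Ng-Complementary, Ng-Cloaking}. The new ingredient in the scalar case is Lemma~\ref{lem-T}: for the signs $+,-,-,+$, an explicit operator $T$ turns the indefinite energy into a sum of squares. This is a degenerate form of the $T$-coercivity of Bonnet-Ben Dhia, Chesnel, and Ciarlet \cite{BCC}. The squares do not control the fields in the layers, which may blow up, but they control everything that can be observed. Because of this bound, Lax's duality between unique continuation and Runge approximation \cite{Lax} is enough to identify the limit, and no quantitative unique continuation is needed.

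Several complementary pairs were already considered, formally, in \cite{PR}. For $d=2$ and $b = I$, the structure \eqref{def-A} is the lens of \cite{Ng-Superlensing}, and $\Gamma$ is the critical circle of Milton and Nicorovici \cite{MN}. The point of the symmetry is that it makes $\Gamma$ play this role for every object. Theorem~\ref{thm3} rests on the counterexamples to unique continuation of Pli\'s \cite{Plis}, Miller \cite{Miller}, and Mandache \cite{Mandache}. Miller's example was applied to the Calder\'on problem in \cite{DKN}.

Section~\ref{sect-pre} contains the identity and the other lemmas. Theorems~\ref{thm1} and \ref{thm2} and Corollary~\ref{cor} are proved in Section~\ref{sect-12}. Theorems~\ref{thm3}, \ref{thm4}, and \ref{thm5} are proved in Sections~\ref{sect-3}, \ref{sect-4}, and \ref{sect-5}.

\section{Preliminaries}\label{sect-pre}

For $v \in H^1_0(\Omega)$, set $v_e = v|_O$ and $v_j = v|_{D_j} \circ F_j^{-1}$. Consecutive maps $F_j$ agree on the sphere between their domains. Hence $H^1_0(\Omega)$ is identified with the space of
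$$
(v_e, v_0, v_1, v_2, v_3, v_4) \in H^1(O) \times H^1(D)^4 \times H^1(B)
$$
such that $v_e = 0$ on $\partial \Omega$ and
\begin{equation}\label{match}
v_0 = v_1, \ \ v_2 = v_3 \ \mbox{ on } \partial B_{r_2}, \qquad v_e = v_0, \ \ v_1 = v_2, \ \ v_3 = v_4 \ \mbox{ on } \Gamma.
\end{equation}
Let $a(u,v) = \int_D b \nabla u \cdot \nabla \bar v$, and let $a_O$ and $a_B$ be the corresponding forms for $\hat A$ in $O$ and in $B$. After a change of variables, the equation for $u_\delta$ reads $\cB_\delta(u_\delta, v) = L(v)$ for all $v$, where
\begin{align*}
\cB_\delta(u,v) &= a_O(u_e, v_e) + a_B(u_4, v_4) + a(u_0, v_0) + a(u_3, v_3) \\
& \qquad + (-1 + i \delta) \big[ a(u_1, v_1) + a(u_2, v_2) \big], \\
L(v) &= - \int_O \hat f \bar v_e - \int_B \hat f \bar v_4.
\end{align*}
For $j = 2, 3$, let $V_j$ be the space of functions in $H^1(D)$ which vanish on $\partial B_{r_j}$. By \eqref{match},
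\begin{equation}\label{pq}
p_v := v_0 - v_1 \in V_2, \qquad q_v := v_3 - v_2 \in V_2, \qquad v_e - v_4 = p_v - q_v \mbox{ on } \Gamma.
\end{equation}
Let $X$ be the space of $y = (y_e, y_4, p, q) \in H^1(O) \times H^1(B) \times V_2 \times V_2$ with $y_e = 0$ on $\partial \Omega$ and $y_e - y_4 = p - q$ on $\Gamma$. By the Poincar\'e and trace inequalities,
$$
\| y \|_X^2 = a_O(y_e, y_e) + a_B(y_4, y_4) + a(p,p) + a(q,q)
$$
defines a Hilbert norm equivalent to the product norm. We regard $L$ also as a functional on $X$. Finally, set
$$
\cR v = (v_e, v_4, p_v, q_v), \quad N(v)^2 = a(v_1, v_1) + a(v_2, v_2), \quad \| v \|_\delta^2 = \| \cR v \|_X^2 + \delta N(v)^2.
$$
Throughout, $C$ denotes positive constants independent of $\delta$.

The first lemma is the identity on which the paper is based.

\begin{lemma}\label{lem-T}
The formula
$$
T v = (v_e, \ v_2 + p_v, \ v_3 + p_v, \ v_0 + q_v, \ v_1 + q_v, \ v_4)
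$$
defines an operator on $H^1_0(\Omega)$, and
$$
\re \cB_0(v, Tv) = \| \cR v \|_X^2, \qquad \| T v \|_\delta \le 3 \| v \|_\delta.
$$
\end{lemma}

\noindent{\bf Proof.} Write $p = p_v$ and $q = q_v$. The two middle components of $Tv$ are
\begin{equation}\label{middle}
(Tv)_1 = v_2 + p + q, \qquad (Tv)_2 = v_1 + p + q.
\end{equation}
They agree on $\Gamma$, where also $v_2 + p = v_e$ and $v_1 + q = v_4$. The conditions on $\partial B_{r_2}$ in \eqref{match} are clear. So $Tv \in H^1_0(\Omega)$. The contribution of the four layers to $\cB_0(v, Tv)$ is
\begin{multline*}
a(v_0, v_2 + p) - a(v_1, v_3 + p) - a(v_2, v_0 + q) + a(v_3, v_1 + q) \\
= a(p,p) + a(q,q) + \big[ a(v_0, v_2) - a(v_2, v_0) \big] + \big[ a(v_3, v_1) - a(v_1, v_3) \big].
\end{multline*}
The brackets are purely imaginary because $a$ is Hermitian. This proves the identity. Moreover, $\cR T v = (v_e, v_4, -q, -p)$, and $N(Tv) \le N(v) + 2 \| \cR v \|_X$ by \eqref{middle}. The inequality follows. \proofend

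\medskip
As a consequence, the problem is stable in the norm $\| \cdot \|_\delta$, with an absolute constant.

\begin{lemma}\label{lem-stab}
For $0 < \delta \le 1$ and $z \in H^1_0(\Omega)$,
\begin{equation}\label{infsup}
\| z \|_\delta \le 11 \sup_{\| v \|_\delta \le 1} |\cB_\delta(z, v)|.
\end{equation}
\end{lemma}

\noindent{\bf Proof.} We have $\im \cB_\delta(z,z) = \delta N(z)^2$. Since $a(z_1, z_2) + a(z_2, z_1)$ is real, Lemma~\ref{lem-T} and \eqref{middle} give
\begin{align*}
\re \cB_\delta(z, Tz) &= \| \cR z \|_X^2 + \re \big[ i \delta \, a(z_1 + z_2, p_z + q_z) \big] \\
&\ge \| \cR z \|_X^2 - 2 \delta N(z) \| \cR z \|_X \ge \tfrac12 \| \cR z \|_X^2 - 2 \delta N(z)^2.
\end{align*}
If $S$ is the supremum in \eqref{infsup}, it follows that
$$
\tfrac12 \| z \|_\delta^2 \le \re \cB_\delta(z, Tz) + \tfrac52 \im \cB_\delta(z,z) \le \big( 3 + \tfrac52 \big) S \| z \|_\delta.
$$
This is \eqref{infsup}. \proofend

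\medskip
We write $\partial w \in H^{-1/2}(\Gamma)$ for the conormal derivative on $\Gamma$, in the direction $\nu$, of a solution $w$ in $D$, $O$, or $B$. The sesquilinear duality on $\Gamma$ is denoted by $\langle \cdot, \cdot \rangle$. The space of dark solutions is
$$
\cN = \big\{ \psi \in V_2 : \ a(\psi, v) = 0 \mbox{ for all } v \in V_3 \big\},
$$
and
\begin{equation}\label{green-dark}
a(\psi, v) = \langle \partial \psi, v \rangle \quad \mbox{ for } \psi \in \cN, \ v \in H^1(D).
\end{equation}
The next lemma is a Runge approximation.

\begin{lemma}\label{lem-Runge}
Let $g \in H^{1/2}(\Gamma)$ and $h \in H^{-1/2}(\Gamma)$ satisfy
\begin{equation}\label{ortho}
\langle \partial \psi, g \rangle = \langle h, \psi \rangle = 0 \quad \mbox{ for all } \psi \in \cN.
\end{equation}
For every $\eta > 0$, there are $w^\pm \in H^1(D)$ such that $w^\pm = g$ on $\Gamma$ and
$$
|a(w^\pm, v) \mp \langle h, v \rangle| \le \eta \| v \|_{H^1(D)} \quad \mbox{ for all } v \in V_2.
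$$
\end{lemma}

\noindent{\bf Proof.} The functionals $a(w, \cdot)$ on $V_2$, with $w \in V_3$, form a linear space whose common kernel is $\cN$. Its closure therefore consists of all bounded antilinear functionals vanishing on $\cN$. Let $w_0 \in H^1(D)$ have trace $g$ on $\Gamma$. By \eqref{green-dark} and \eqref{ortho}, the functional $\pm \langle h, \cdot \rangle - a(w_0, \cdot)$ vanishes on $\cN$. Approximate it by $a(w, \cdot)$ with $w \in V_3$, and take $w^\pm = w_0 + w$. \proofend

\medskip
We say that $y = (y_e, y_4, p, q) \in X$ is a \emph{limit state} if $y_e$ and $y_4$ solve $\dive(\hat A \nabla \, \cdot \,) = \hat f$ in $O$ and in $B$, if $p, q \in \cN$, and if there are $g$ and $h$ satisfying \eqref{ortho} such that
\begin{equation}\label{state}
g = y_e - p = y_4 - q, \qquad h = \partial y_e - \partial p = \partial y_4 + \partial q \quad \mbox{ on } \Gamma.
\end{equation}

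\begin{lemma}\label{lem-conv}
If $y$ is a limit state, then $\cR u_\delta \to y$ in $X$ and $\delta N(u_\delta)^2 \to 0$ as $\delta \to 0$.
\end{lemma}

\noindent{\bf Proof.} Fix $\eta > 0$, take $w^\pm$ from Lemma~\ref{lem-Runge}, and set
$$
w = (y_e, \ w^+ + p, \ w^+, \ w^-, \ w^- + q, \ y_4).
$$
Then $w$ satisfies \eqref{match} and $\cR w = y$. Integrating by parts in $O$ and $B$, and using \eqref{green-dark}, \eqref{state}, and \eqref{pq}, we obtain
\begin{align*}
\cB_0(w, v) - L(v) &= - \langle \partial y_e - \partial p, v_e \rangle + \langle \partial y_4 + \partial q, v_4 \rangle + a(w^+, p_v) + a(w^-, q_v) \\
&= \big[ a(w^+, p_v) - \langle h, p_v \rangle \big] + \big[ a(w^-, q_v) + \langle h, q_v \rangle \big].
\end{align*}
Hence $|\cB_\delta(u_\delta - w, v)| \le C \eta \| \cR v \|_X + \delta N(w) N(v)$, with $C$ independent of $\eta$. By Lemma~\ref{lem-stab},
$$
\| u_\delta - w \|_\delta \le C \eta + 11 \delta^{1/2} N(w).
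$$
Since $w$ does not depend on $\delta$,
$$
\limsup_{\delta \to 0} \big( \| \cR u_\delta - y \|_X + \delta^{1/2} N(u_\delta) \big) \le C \eta.
$$
As $\eta$ is arbitrary, the lemma follows. \proofend

\medskip
The last lemma describes the obstruction created by a dark solution $\psi$. For a function $w$ with Cauchy data on $\Gamma$, set
$$
\Phi_\psi(w) = \langle \partial w, \psi \rangle - \overline{\langle \partial \psi, w \rangle}.
$$
Let $\zeta_\psi \in H^1(\Omega \setminus \Gamma)$ be the solution of $\dive(\hat A \nabla \zeta_\psi) = 0$ in $\Omega \setminus \Gamma$, vanishing on $\partial \Omega$, whose interior Cauchy data minus its exterior Cauchy data on $\Gamma$ equal $(\psi, \partial \psi)$.

\begin{lemma}\label{lem-obs}
Let $\psi \in \cN$ and $\hat f \in L^2(\Omega)$. Then $\Phi_\psi(w) = 0$ for every solution $w$ of \eqref{eq-w}. If $\hat u$ is a weak limit in $H^1(O)$ of such solutions, then $\int_\Omega \hat f \bar \zeta_\psi = 0$.
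\end{lemma}

\noindent{\bf Proof.} Since $f = 0$ in $D$ and $\psi \in V_2$, we have $\langle \partial w, \psi \rangle = a(w, \psi)$. The first statement follows from \eqref{green-dark}. Weak convergence in $H^1(O)$ of solutions with the same source implies weak convergence of their Cauchy data on $\Gamma$. Thus $\Phi_\psi(\hat u) = 0$. Finally, Green's formula in $B$ and in $O$ gives $\Phi_\psi(\hat u) = \int_\Omega \hat f \bar \zeta_\psi$. \proofend

\section{Proofs of Theorems~\ref{thm1} and \ref{thm2}}\label{sect-12}

The space $\cN$ is a Hilbert space for the form $a$. For $g \in H^{1/2}(\Gamma)$, define $\Pi g \in \cN$ by
\begin{equation}\label{def-Pi}
a(\psi, \Pi g) = \langle \partial \psi, g \rangle \quad \mbox{ for all } \psi \in \cN.
\end{equation}
We apply $\Pi$ to functions through their traces on $\Gamma$. By \eqref{green-dark},
\begin{equation}\label{Pi}
\Pi \psi = \psi \quad \mbox{ and } \quad \langle \partial \psi, g - \Pi g \rangle = 0 \quad \mbox{ for } \psi \in \cN.
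\end{equation}

\noindent{\bf Proof of Theorem~\ref{thm1}.} We first show that a limit state always exists. Let $X_0$ be the closed subspace of $X$ defined by $p = \Pi y_e$ and $q = \Pi y_4$. By the Riesz theorem, there is $y \in X_0$ such that
$$
(y, y')_X = L(y') \quad \mbox{ for all } y' \in X_0.
$$
Test functions supported in $O$ or in $B$ give the equations for $y_e$ and $y_4$. Integrating by parts and using \eqref{def-Pi}, we then find
$$
\langle \partial y_e - \partial p, y_e' \rangle = \langle \partial y_4 + \partial q, y_4' \rangle \quad \mbox{ for all } y' \in X_0.
$$
The pair of traces of $(y_e', y_4')$ can be $(\phi, \phi)$ for any $\phi \in H^{1/2}(\Gamma)$. This gives the second relation in \eqref{state}; the first one holds because $y \in X$. By \eqref{Pi}, the pair can also be $(\psi, 0)$ for any $\psi \in \cN$, and so $\langle h, \psi \rangle = 0$. Lastly, $g = y_e - \Pi y_e$ satisfies $\langle \partial \psi, g \rangle = 0$ by \eqref{Pi}. Thus $y$ is a limit state.

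Since $\| v \|_{H^1(\Omega)} \le C ( \| \cR v \|_X + N(v) )$, Lemma~\ref{lem-conv} gives both convergence statements for each $\hat f$. They are uniform on the unit ball of $L^2(\Omega)$, because $\| u_\delta \|_\delta \le 11 \| L \|_{X^*}$ by Lemma~\ref{lem-stab} and the map $\hat f \mapsto L$ is compact from $L^2(\Omega)$ to $X^*$.

If \eqref{UC} holds, then \eqref{ortho} is true for all $g$ and $h$. Hence $(\hat u, \hat u, 0, 0)$ is a limit state, and $\tilde u_\delta \to \hat u$. Conversely, assume that $\tilde u_\delta \to \hat u$ for every $\hat f$, and let $\psi \in \cN$. Lemma~\ref{lem-obs} gives $\zeta_\psi = 0$. Its jumps $\psi$ and $\partial \psi$ on $\Gamma$ therefore vanish. \proofend

\medskip
\noindent{\bf Proof of Theorem~\ref{thm2}.} Clearly (a) implies (b). If (b) holds and $\psi \in \cN$, Lemma~\ref{lem-obs} gives $\zeta_\psi = 0$ in $O$. Then (c) holds with $\tilde \psi = \zeta_\psi|_B$.

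Assume (c). Let $p = \Pi \hat u$, let $\tilde p$ be the corresponding solution in $B$, and set
$$
y = (\hat u, \ \hat u - \tilde p, \ p, \ 0) \in X.
$$
Then \eqref{state} holds, $(g, h)$ being the Cauchy data of $y_4 = \hat u - \tilde p$. Let $\psi \in \cN$. We have $\langle \partial \psi, g \rangle = 0$ by \eqref{Pi}. Since $y_4$ and $\tilde \psi$ solve the same homogeneous equation in $B$,
$$
\langle h, \psi \rangle = a_B(y_4, \tilde \psi) = \overline{\langle \partial \psi, g \rangle} = 0.
$$
So $y$ is a limit state, and (a) follows from Lemma~\ref{lem-conv}. \proofend

\medskip
\noindent{\bf Proof of Corollary~\ref{cor}.} Extend $b$ by $I$, and a dark solution $\psi$ by $0$, to $B_{r_2}$. Then $\psi$ is a solution in $B$. A solution which vanishes on an open subset of a domain vanishes identically if $d = 2$ \cite{Alessandrini}, or if the leading coefficient is Lipschitz \cite{ARRV}. Both results allow a bounded term of order zero. This settles (i). It also settles (iii), since $\psi$ then vanishes in $B \setminus K$.

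In case (ii), suppose that $\psi = 0$ in $G_1, \dots, G_{j-1}$, and consider the ball associated with $G_j$. In this ball $\psi$ vanishes a.e.\ outside $G_j$, so it solves the equation with a Lipschitz extension of $b|_{G_j}$. Hence $\psi = 0$ in the ball, and then in $G_j$. We conclude by induction. \proofend

\begin{remark}
The copies of the object need not be exact. Let us add to $s_\delta A$ a matrix $A'_\delta$, supported in the four layers, with $|A^{-1/2} A'_\delta A^{-1/2}| \le \delta/40$. Since $\delta \sum_{j=0}^3 a(v_j, v_j) \le 3 \| v \|_\delta^2$ and $11 \cdot 3 < 40$, estimate \eqref{infsup} persists with a larger constant. The new term in the proof of Lemma~\ref{lem-conv} is at most $C \delta^{1/2} \| w \|_{H^1} \| v \|_\delta$, so the limit is unchanged. The layers need not be spherical either, since the class of media is invariant under bi-Lipschitz changes of variables.
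\end{remark}

\section{Proof of Theorem~\ref{thm3}}\label{sect-3}

We construct a medium $b$ as in the statement and a real solution $\psi \in C^1(\mR^3)$ of $\dive(b \nabla \psi) = 0$ such that $\psi = 0$ in $B_{r_2}$ and
\begin{equation}\label{moment}
\lambda_1(\psi) := \int_{\partial B_R} ( x_1 \partial_r \psi - \psi \, \partial_r x_1 ) \ne 0.
\end{equation}
The integral does not depend on $R \ge 2 r_2$. We use the following correction twice. For $Y, \xi \in \mR^3$ with $\xi \neq 0$, the symmetric matrix
$$
S(Y, \xi) = \frac{Y \otimes \xi + \xi \otimes Y}{|\xi|^2} - \frac{(Y \cdot \xi) \, \xi \otimes \xi}{|\xi|^4}
$$
maps $\xi$ to $Y$. So if $\dive(M \nabla v) = \dive Y$ and $\nabla v \ne 0$ on the support of $Y$, then $v$ solves the homogeneous equation with coefficient $M - S(Y, \nabla v)$.

\medskip
\noindent \underline{Step 1:} A solution on a cylinder. This step is a version of the constructions in \cite{Plis, Miller, Mandache}. We include it in order to have the precise properties needed below.

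We work on $(\mR / 2 \pi \mathbb{Z})^2 \times \mR$, with last coordinate $t$. Let $\theta_n$ be the first or the second angle according to the parity of $n$. Fix a large $n_0$, and for $n \ge n_0$ set
$$
\ell_n = \frac{1}{n \ln^2 n}, \quad t_n = - \sum_{j \ge n} \ell_j > -1, \quad I_n = [t_n, t_{n+1}], \quad \tau_n = \frac{t - t_n}{\ell_n}.
$$
Let $\beta \in C^\infty_c(1/3, 2/3)$ be nonnegative, symmetric about $1/2$, and of integral $1$. Define $\phi_n(t)$ by
$$
\phi_n' = n^4 + 20 n^3 \beta(\tau_n), \qquad \phi_{n_0}(t_{n_0}) = 0, \qquad \phi_{n+1} = \phi_n \mbox{ at the midpoint of } I_n,
$$
and set $v_n = e^{-\phi_n} \cos(n^4 \theta_n)$. Let $M_0(t)$ be the identity matrix, except that for $t \in I_n$ its diagonal entry in the direction $\theta_n$ is $(\phi_n'^2 - \phi_n'')/n^8$. On $I_n$, both $v_n$ and $v_{n+1}$ solve $\dive(M_0 \nabla \, \cdot \,) = 0$, and
\begin{equation}\label{M0}
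|M_0 - I| \le C/n, \qquad |\nabla M_0| \le C \ln^2 n.
\end{equation}
Since $(n+1)^4 - n^4 \le 5 n^3$ and $(10 - 5/2) n^3 \ell_n \ge n$, we have
\begin{equation}\label{gap}
\phi_{n+1} - \phi_n \ge n \ \mbox{ if } 0 \le \tau_n \le 1/3, \qquad \phi_n - \phi_{n+1} \ge n \ \mbox{ if } 2/3 \le \tau_n \le 1.
\end{equation}
Let $\chi$ be smooth, equal to $0$ near $0$ and to $1$ on $[1/4, 1]$. Set
$$
v = \chi(1 - \tau_n) v_n + \chi(\tau_n) v_{n+1} \mbox{ on } I_n, \qquad v = v_{n_0} \mbox{ for } t \le t_{n_0}, \qquad v = 0 \mbox{ for } t \ge 0.
$$
On the first third of $I_n$, $\dive(M_0 \nabla v)$ is a function of $t$ times $\cos((n+1)^4 \theta_{n+1})$. Integrating in $\theta_{n+1}$, we write it as $\dive Y$, with $Y$ supported in the range of $t$ where the cutoff varies. In that third, by \eqref{gap},
$$
|Y| + |\nabla Y| \le n^C e^{-n} e^{-\phi_n}, \qquad |\nabla v| \ge e^{-\phi_n}, \qquad |\nabla^2 v| \le n^C e^{-\phi_n}.
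$$
Hence $S(Y, \nabla v)$ and its gradient are at most $n^C e^{-n}$. The last third is handled in the same way, with $v_n$ and $v_{n+1}$ exchanged. No correction is needed in the middle third.

The matrix $M = M_0 - S(Y, \nabla v)$ satisfies \eqref{M0}. It equals $I$ near each $t_n$ and outside $[t_{n_0}, 0]$. Its $C^{0,\alpha}$ seminorm on $I_n$ is at most $C n^{\alpha - 1} \ln^{2 \alpha} n$. So, for $n_0$ large, $M$ is a medium of class $C^{0,\alpha}$ for all $\alpha < 1$. By induction, $\phi_n(t_n) \ge n^4 \ell_{n-1}/2 \ge n$ for $n > n_0$. With \eqref{gap}, this gives $|v| + |\nabla v| \le n^C e^{-n}$ on $I_n$. Therefore $v$ is $C^1$, and $\dive(M \nabla v) = 0$ on the whole cylinder. For $t \le -1$, we have $\nabla v \neq 0$, and the flux of $v$ through each torus $\{ t = \mbox{const} \}$ is zero.

\medskip
\noindent \underline{Step 2:} Extension to $\mR^3$. Take a smooth torus in $B_{2r_2} \setminus \bar B_{r_2}$ which encloses $\bar B_{r_2}$, for instance a sphere with a small handle. Identify a tubular neighborhood of it, compactly contained in this shell, with the part $\{ -5 < t < 1 \}$ of the cylinder, with $t$ increasing inwards. Transport $M$ and $v$ to this neighborhood, and extend $v$ by zero to the inside. Interpolating with $I$, we obtain a medium $b_0$ in $\mR^3$ which agrees with the transported one for $-4 \le t \le 1/2$. It is smooth in the unbounded component $G$ of $\mR^3 \setminus \{ t = -1 \}$.

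We use the Lax--Malgrange theorem \cite{Lax, Malgrange}: if $K \subset G$ is compact and no component of $G \setminus K$ is relatively compact in $G$, then every solution of $\dive(b_0 \nabla w) = 0$ near $K$ is a limit, with all derivatives on $K$, of solutions in $G$. With $K = \{ -3 \le t \le -2 \}$, it gives real solutions $w_j$ in $G$ converging to $v$ on $K$.

Let $\lambda_0(w)$ be the flux of $w$ through $\partial B_R$. Then $\lambda_0(w_j) \to 0$. Applying the same theorem to $1/|x|$ and $x_1/|x|^3$ near $\partial B_{3r_2}$, we see that $(\lambda_0, \lambda_1)$ maps the real solutions in $G$ onto $\mR^2$. Adding to $w_j$ small multiples of two fixed solutions, we can thus assume that $\lambda_0(w_j) = 0$ and $\lambda_1(w_j) \ne 0$.

Using a fixed cutoff in the interior of $K$, glue $v$ on the inner side to $w_j$ on the outer side, and call the result $\psi$. The function $\dive(b_0 \nabla \psi)$ is smooth, is compactly supported in the interior of $K$, has integral zero, and tends to $0$ with all derivatives as $j \to \infty$. By the Bogovski\u{\i} formula, it equals $\dive Y$, where $Y$ is smooth, compactly supported in the interior of $K$, and uniformly small. For $j$ large, $|\nabla \psi|$ is bounded below on $K$, and $b = b_0 - S(Y, \nabla \psi)$ is a medium with the required properties.

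\medskip
\noindent \underline{Step 3:} Conclusion. Let $r_3 \ge 2 r_2$. The restriction of $\psi$ to $D$ is dark. Choose $\hat u \in C^\infty_c(\Omega)$ equal to $x_1$ near $\bar B$, and set $f = \Delta \hat u$. If $w$ solves \eqref{eq-w}, Lemma~\ref{lem-obs} gives $\Phi_\psi(w - \hat u) = \lambda_1(\psi)$. Both $\psi$ and $w - \hat u$ are harmonic in $O$, so the left side can be computed on a slightly larger sphere. By interior estimates, $|\lambda_1(\psi)| \le C \| w - \hat u \|_{L^2(O)}$. The theorem follows from \eqref{moment}. \proofend

\section{Proof of Theorem~\ref{thm4}}\label{sect-4}

Take $\Omega = B_R$ containing $\bar B$ and the support of $\hat f$, and work in $H^1(\Omega)$. Include the terms of order zero in $a$, $a_O$, and $a_B$. Add to $a_O$ the term $- \langle \Lambda u, v \rangle_{\partial B_R}$, where $\Lambda$ is the outgoing Dirichlet-to-Neumann map. Recall that $\re \langle \Lambda v, v \rangle \le 0 \le \im \langle \Lambda v, v \rangle$. Give $X$ the product $H^1$ norm, and let
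$$
N(v)^2 = \sum_{j=1,2} \int_D \big( b \nabla v_j \cdot \nabla \bar v_j + k^2 \sigma |v_j|^2 \big).
$$
The form $\cB_\delta$ of the problem then satisfies
\begin{equation}\label{loss}
|\cB_\delta(u,v) - \cB_0(u,v)| \le \delta N(u) N(v), \qquad - \im \cB_\delta(v,v) \ge \delta N(v)^2.
\end{equation}
Since $a$ is still Hermitian, the computation in Lemma~\ref{lem-T} gives
\begin{equation}\label{Garding}
\| \cR v \|_X^2 \le C \re \cB_0(v, Tv) + C' \| \cR v \|_{L^2}^2, \qquad \| Tv \|_\delta \le C \| v \|_\delta.
\end{equation}

For fixed $\delta$, a complex multiple of $\cB_\delta$ is coercive up to a compact term, so the Fredholm alternative applies. If $z$ is in the kernel, then $z_1 = z_2 = 0$ by \eqref{loss}, and so $z_0$ and $z_3$ are dark. By \eqref{UC} and uniqueness for the target, $z_e = z_4 = 0$. Thus the kernel consists of the tuples $(0, \psi, 0, 0, \psi', 0)$ with $\psi, \psi' \in \cN$. The adjoint has the same kernel, by complex conjugation, and $L$ vanishes on it. Hence $u_\delta$ exists and $\tilde u_\delta$ is unique. We choose $u_\delta$ in the space
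$$
\mathcal H = \{ z : \ p_z \mbox{ and } q_z \mbox{ are orthogonal to } \cN \mbox{ in } L^2(D) \}.
$$

We claim that \eqref{infsup} holds for $z \in \mathcal H$ and small $\delta$, with some constant in place of $11$. If not, there are a sequence $\delta \to 0$ and $z = z^\delta \in \mathcal H$ with $\| z \|_\delta = 1$ for which the supremum in \eqref{infsup} tends to $0$. By \eqref{loss} and \eqref{Garding},
\begin{equation}\label{contra}
\delta N(z)^2 \to 0, \qquad \cB_0(z, Tz) \to 0, \qquad \cB_0(z, v) \to 0 \mbox{ for each fixed } v.
\end{equation}
We may assume that $\cR z$ converges weakly to some $(y_e, y_4, p, q) \in X$. Taking $v = (0, \phi, \phi, 0, 0, 0)$ and $v = (0,0,0,\phi,\phi,0)$ with $\phi \in V_3$, we find that $p, q \in \cN$. Hence $p = q = 0$, and $y_e = y_4$ on $\Gamma$. Next take for all six components of $v$ the restrictions of one function $\phi \in H^1(\Omega)$. This gives $a_O(y_e, \phi) + a_B(y_4, \phi) = 0$, so $y_e$ and $y_4$ vanish by uniqueness for the target. Thus $\cR z \to 0$ in $L^2$. Now \eqref{Garding} and \eqref{contra} yield $\| z \|_\delta \to 0$, a contradiction.

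The proof of Lemma~\ref{lem-Runge} did not use the positivity of $a$. By \eqref{UC}, $(\hat u, \hat u, 0, 0)$ is a limit state. The function $w$ associated with it in the proof of Lemma~\ref{lem-conv} has $p_w = q_w = 0$, so $u_\delta - w \in \mathcal H$. That proof therefore applies, and gives $\tilde u_\delta \to \hat u$. \proofend

\section{Proof of Theorem~\ref{thm5}}\label{sect-5}

For Maxwell's equations the analogue of $a$ is not positive up to compact terms, so Lemma~\ref{lem-T} gives no bound. The second pair in \eqref{def-M} serves instead as a filter: it keeps the modes which resonate in the first pair away from the core.

In this section $(\cdot, \cdot)$ and $\| \cdot \|$ are the scalar product and the norm of $L^2$, taken over $B$, $D$, or $D'$ according to the fields involved. For $U = (E,H)$ and $U' = (E', H')$, set
$$
[U, U']_r = i \int_{\partial B_r} \big( \nu \times H \cdot \bar E' - \nu \times E \cdot \bar H' \big).
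$$
This depends only on tangential traces. Green's formula says that the integral of $\cL U \cdot \bar U' - U \cdot \overline{\cL U'}$ over $B_r \setminus B_{r'}$ is $[U,U']_r - [U,U']_{r'}$.

We use two known facts on Lipschitz media. First, the outgoing problem is well posed from compactly supported $L^2$ sources to $H_{loc}(\curl)$; see \cite[Section 2]{Ng-Maxwell}, with uniqueness provided by \cite{NW}. Second, the three balls inequality of T.~Nguyen and Wang \cite{NW}, applied along chains of balls, gives the following. If $\cL U = k M U$ in $B$ and $0 < r < r' < r_3$, then
\begin{equation}\label{3B}
\| U \|_{L^2(B_{r'})} \le C \| U \|_{L^2(B_r)}^\alpha \| U \|_{L^2(B)}^{1 - \alpha},
\end{equation}
where $C$ and $\alpha \in (0,1)$ depend only on $M$, $k$, and the radii.

The problem for $M_\delta$ is Fredholm of index zero, since a complex multiple of $M_\delta$ has uniformly positive real part. For $R$ large, Green's formula gives the power balance
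\begin{equation}\label{power}
\frac{1}{2i} [U_\delta, U_\delta]_R = k \int_{B_R} (\im M_\delta) U_\delta \cdot \bar U_\delta + \im \int_{B_R} J \cdot \bar U_\delta.
\end{equation}
The left side is nonpositive for outgoing fields. If $J = 0$, the field thus vanishes in the lossy layers, and then everywhere by unique continuation. So $U_\delta$ is well defined.

Let $U_0$ be the restriction of $U_\delta$ to $\mR^3 \setminus \bar B_{r_2}$. Let $U_j = (\nabla G_j^{-T} U_\delta) \circ G_j^{-1}$, and write $W = U_4$. The maps $G_1$ and $G_3$ reverse orientation, which changes the sign of the coefficients. With $\kappa = (1 - i \delta)/2$, we get
$$
\cL U_1 = k (1 - i \delta) M U_1 \mbox{ in } D, \qquad \cL U_2 = \tfrac k2 U_2, \ \ \cL U_3 = k \kappa U_3 \mbox{ in } D', \qquad \cL W = k \hat M W \mbox{ in } B.
$$
The tangential traces satisfy $U_0 = U_1$ on $\partial B_{r_2}$, $U_2 = U_3$ on $\partial B_{r_0}$, and $U_1 = U_2$, $U_3 = W$ on $\Gamma$. Set $P = U_0 - U_1$ in $D$ and $Q = U_2 - U_3$ in $D'$. Extending these fields and the source terms below by zero, we have
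\begin{equation}\label{PQ}
\cL P = k M P + i k \delta M U_1, \qquad \cL Q = \tfrac k2 Q + \tfrac{ik\delta}{2} U_3 \quad \mbox{ in } B.
\end{equation}
Define $Z = U_0 - \hat U$ outside $B$, and $Z = P + Q + W - \hat U$ in $B$. Its tangential traces match on $\Gamma$, and it is the outgoing solution of
\begin{equation}\label{Z}
\cL Z = k \hat M Z - \tfrac k2 Q + g, \qquad g = k (M - \hat M) P + k (I - \hat M) Q + i k \delta \big( M U_1 + \tfrac12 U_3 \big),
\end{equation}
where $Q$ and $g$ are zero outside $B$. It is therefore enough to prove that
$$
\Theta^2 := \| P \|^2 + \| Q \|^2 + \delta \| U_1 \|^2 + \delta \| U_3 \|^2 \to 0.
$$
Suppose that $\Theta$ stays away from $0$ along a sequence $\delta \to 0$, and divide all fields and sources by $\Theta$. Then $\Theta = 1$, while $J$ and $\hat U$ are bounded multiples of fixed fields. By \eqref{Z}, $Z$ is bounded in $H_{loc}(\curl)$, so $W$ is bounded in $L^2(B)$. We show that each term of $\Theta$ tends to $0$.

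\medskip
\noindent \underline{Step 1:} The power. The source terms in \eqref{PQ} are $O(\delta^{1/2})$. Subtracting the corresponding outgoing solution, we write $P = P' + O(\delta^{1/2})$ in $L^2(B)$, where $\cL P' = k M P'$ in $B$. Since $P = 0$ in $B_{r_2}$, \eqref{3B} shows that $P \to 0$ in $L^2(B_r)$ for every $r < r_3$. Moreover, with $\rho' = (\rho + r_3)/2$,
\begin{equation}\label{small}
\| P' \|_{L^2(B_{\rho'})} \le C \delta^\gamma,
\end{equation}
where $\gamma \in (0, 1/2)$ does not depend on $r_0$. In the same way, $Q \to 0$ in $L^2(B_r)$ for $r < r_3$.

Consequently $P$ and $Q$ tend to $0$ weakly, and $g \to 0$ strongly because $M = \hat M = I$ outside $B_\rho$. By \eqref{Z}, $Z \to 0$ weakly in $H_{loc}(\curl)$, and hence smoothly near $\partial B_R$. Subtracting from \eqref{power} the same identity for $\hat U$, which has no loss term, we obtain
\begin{equation}\label{power0}
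\delta \| U_1 \|^2 + \delta \| U_3 \|^2 \to 0.
\end{equation}

\noindent \underline{Step 2:} The field $Q$. The tangential trace of $Q$ vanishes on $\partial B_{r_0}$. Green's formula in $D'$ and \eqref{power0} give
$$
[W, Q]_{r_3} = [U_3, Q]_{r_3} = O \big( \delta \| U_3 \| \| Q \| + \delta \| U_3 \|^2 \big) \to 0.
$$
Green's formula in $B$ shows that the left side is $k ((\hat M - \frac12) W, Q) + o(1) = \frac k2 (W, Q) + o(1)$. Thus $(W,Q) \to 0$. Likewise, $[Q + W, P]_{r_3} = [U_1, P]_{r_3} \to 0$, and the left side is
$$
k \big( (\tfrac12 - M) Q, P \big) + k \big( (\hat M - M) W, P \big) + o(1) = - \tfrac k2 (Q, P) + o(1).
$$
Thus $(Q, P) \to 0$. It follows that
\begin{equation}\label{ZQ}
(Z, Q) = \| Q \|^2 + o(1).
\end{equation}
Let $\chi \in C^\infty_c(\mR^3)$ be nonnegative and equal to $1$ on $B$. Both components of $\cL Z$ are divergence free, so the div-curl lemma \cite{Murat} gives $\int \chi \, \cL Z \cdot \bar Z \to 0$. By \eqref{Z} and \eqref{ZQ},
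$$
\| Z \|_{L^2(B \setminus B_\rho)}^2 \le \int \chi \hat M Z \cdot \bar Z = \tfrac12 \| Q \|^2 + o(1).
$$
Since $Q \to 0$ in $L^2(B_\rho)$, \eqref{ZQ} now yields $\| Q \|^2 \le 2^{-1/2} \| Q \|^2 + o(1)$. Hence $Q \to 0$, and $Z \to 0$ in $L^2(B)$ by \eqref{Z}. From the definition of $Z$,
\begin{equation}\label{PW}
\| P \|^2 = - (P, W) + o(1).
\end{equation}

\noindent \underline{Step 3:} The low modes of $P$. Let $\pi_n$ be the orthogonal projection, on each sphere, onto the vector spherical harmonics of degree $n$. These are spanned by $Y \nu$, $\nabla_{S^2} Y$, and $\nu \times \nabla_{S^2} Y$, with $Y$ a spherical harmonic of degree $n$. The projection commutes with $\cL$, and the Cartesian components of $\pi_n U$ contain only scalar harmonics of degrees $n-1$, $n$, and $n+1$.

For $\rho < |x| < r_3$, the Cartesian components of $P'$ solve $\Delta P' + k^2 P' = 0$. A coefficient of degree $l$ in their expansion has the form $y(r)/r$, where $y'' = (l(l+1) r^{-2} - k^2) y$. By Gronwall's lemma, $(l+1)|y| + |y'|$ changes on $(\rho, r_3)$ by a factor of at most $e^{C_1 (l+1)}$, where $C_1 > 0$ depends only on $k$, $\rho$, and $r_3$. By \eqref{small} and interior estimates, $P'$ and $\nabla P'$ are $O(\delta^\gamma)$ on a sphere of radius between $\rho$ and $\rho'$. Hence
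\begin{equation}\label{low}
\Big\| \sum_{n \le n_\delta} \pi_n P \Big\| \le C e^{C_1 n_\delta} \delta^\gamma \to 0, \quad \mbox{ where } n_\delta = \frac{\gamma}{2 C_1} \ln \frac1\delta.
\end{equation}

\noindent \underline{Step 4:} The high modes of $W$. Write $W = W^i + W^s$, where $W^s$ is the outgoing solution of $\cL W^s = k W^s + k (\hat M - I) W$. Then $\cL W^i = k W^i$ in $B$. By interior regularity, $W$ stays in a compact subset of $L^2(B_\rho)$. So $W^s$ stays in a compact subset of $L^2(B)$, and
\begin{equation}\label{Ws}
\sum_{n > n_\delta} \| \pi_n W^s \|^2 \to 0.
\end{equation}
Fix $n > n_\delta$. We have $\pi_n W^i = \sum_{|l - n| \le 1} j_l(k |x|) Y_l(\nu)$, where $j_l$ is the spherical Bessel function and $Y_l$ is a $\mathbb{C}^6$-valued spherical harmonic of degree $l$. This field is entire, and we can set
$$
\Psi(x) = (\pi_n W^i)(\bar \kappa x) = \sum_{|l - n| \le 1} j_l(k \bar \kappa |x|) Y_l(\nu).
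$$
Then $\cL \Psi = k \bar \kappa \Psi$ and $\pi_n \Psi = \Psi$. The power series of $j_l$ gives $j_l(z) = z^l (1 + O(1/l)) / (2l+1)!!$ on bounded subsets of $\mathbb{C}$. The three terms in the sum are orthogonal, and $\kappa \to 1/2$. Hence, for small $\delta$ and $r \le r_3$, with $C$ independent of $n$,
\begin{equation}\label{Psi}
|(W^i, \Psi)| \ge C^{-1} |\kappa|^n \| \pi_n W^i \|^2, \qquad \| \Psi \|_{L^2(B_r)} \le C |\kappa|^n (r/r_3)^n \| \pi_n W^i \|.
\end{equation}
By Green's formula, $[U_3, \Psi]_r$ is independent of $r \in [r_0, r_3]$. At $r = r_3$ it equals $[W, \Psi]_{r_3} = k ((\hat M - \kappa) W, \Psi)$. Averaging over $r \in (r_0, 2 r_0)$ and using $\| U_3 \| \le \delta^{-1/2}$, we obtain
$$
\big| (1 - \kappa) (W^i + \pi_n W^s, \Psi) + ((\hat M - I) W, \Psi) \big| \le C \delta^{-1/2} \| \Psi \|_{L^2(B_{2r_0})}.
$$
Together with \eqref{Psi}, this gives
$$
\| \pi_n W^i \| \le C \Big( \delta^{-1/2} (2 r_0/r_3)^n + (\rho/r_3)^n + \| \pi_n W^s \| \Big).
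$$
Set $r_* = \frac12 r_2 e^{-C_1/\gamma}$. If $r_0 < r_*$, then $\delta^{-1/2} (2 r_0 / r_3)^{n_\delta} \to 0$. By \eqref{Ws}, it follows that $\sum_{n > n_\delta} \| \pi_n W \|^2 \to 0$.

With \eqref{low}, we conclude that $(P, W) \to 0$. Then $P \to 0$ by \eqref{PW}. Thus $\Theta \to 0$, which contradicts $\Theta = 1$. \proofend

\end{document}
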